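# Second-order shape-constrained fitting with two envelopes of lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durfee, Gao, Rao and Wild showed that a sequence with prescribed bounds on its values, first differences and second differences can be found in linear time, if one exists. We give a short, self-contained proof with a simpler algorithm. For a fixed last slope, the attainable last values form an interval whose endpoints obey an explicit recurrence. After a change of variables, each endpoint is an envelope of lines that gains one line per step. A cursor crosses each envelope once to decide feasibility. One cursor then walks back along the final envelope to produce a solution.

## 1. The theorem and what is new

We are given numbers $\alpha_i>0$ and bounds $x_i^-\le x_i^+$, $y_i^-\le y_i^+$, $z_i^-\le z_i^+$. Lower bounds may be $-\infty$ and upper bounds may be $+\infty$. We seek $b\in\mathbb R^n$ with

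$$
\begin{aligned}
x_i^-&\le b_i\le x_i^+ &&(1\le i\le n),\\
y_i^-&\le b_i-b_{i-1}\le y_i^+ &&(2\le i\le n),\\
z_i^-&\le (b_i-b_{i-1})-\alpha_i(b_{i-1}-b_{i-2})\le z_i^+ &&(3\le i\le n).
\end{aligned}\tag{1}
$$

As in [1], arithmetic operations and comparisons on reals take unit time.

**Theorem (Durfee, Gao, Rao and Wild [1]).** *In $O(n)$ time one can find a solution of (1) or determine that there is none.*

Their $O(n\log(U/\varepsilon))$ bound for weighted $L_\infty$ regression follows by bisection; see Section 6.

### Previous work

The proof in [1] is the only one I know for the full theorem. It maintains the convex polygon of attainable (value, slope) pairs and has three main parts.

- A geometric analysis determines the vertices of the polygon after it is sheared and swept along a segment (Section 2.2 and Appendix B of [1]).
- The vertices are kept in two deques under accumulated $3\times3$ matrices. Each step clips the polygon by four lines, converting between upper/lower and left/right hulls (Appendix C.1).
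- A solution is recovered by logging and undoing the forward pass, with three further lemmas for finding predecessors (Appendices C.2 and C.3).

Earlier, O'Rourke [2] gave a linear-time algorithm for passing a straight line through sorted vertical ranges. This is the case $z_i^\pm=0$ with no slope bounds. Rote [3] solved isotonic regression by dynamic programming on piecewise linear convex functions.

### What is new

The time bound is that of [1]. The contribution is a simpler algorithm and proof, in which each of the three parts is replaced.

1. **A recurrence replaces the polygon geometry.** Slicing at a fixed slope reduces each step to intersecting intervals (Section 3). Degenerate polygons need no separate treatment.
2. **Line insertion replaces transforming and clipping.** The two boundaries are envelopes of lines that never move, and each receives just one number per step from the other (Section 4).
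3. **Nothing is undone.** A concavity inequality shows that the final envelope can stand in for all earlier ones when the solution is recovered (Section 5).

From [1] I keep the (value, slope) states, the charging of scans to deletions, and the choice of the largest possible predecessor slope. Inserting lines into an envelope in order of slope is the dual of the Graham–Andrew scan [4, 5], known in programming folklore as the "convex hull trick". No result of these papers is assumed below.

## 2. Normalization

Assume $n\ge2$. Until Section 6, assume also that all bounds are finite, as [1] does.

Put $h_2=1$ and $h_i=\alpha_ih_{i-1}$ for $i\ge3$, and define the *slopes* $v_i=(b_i-b_{i-1})/h_i$. The second and third expressions in (1) become $h_iv_i$ and $h_i(v_i-v_{i-1})$. Divide $y_i^\pm$ and $z_i^\pm$ by $h_i>0$, keeping their names. Add a dummy slope $v_1=v_2$ by setting $y_1^\pm=y_2^\pm$ and $z_2^\pm=0$. The system is now

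$$
\begin{aligned}
&b_i\in[x_i^-,x_i^+], && v_i\in[y_i^-,y_i^+] &&(1\le i\le n),\\
&b_i=b_{i-1}+h_iv_i, && v_i-v_{i-1}\in[z_i^-,z_i^+] &&(2\le i\le n).
\end{aligned}\tag{2}
$$

Let $P_i$ be the set of pairs $(b_i,v_i)$ that occur in solutions of the constraints with index at most $i$. It is convex, being a projection of a polyhedron.

## 3. The recurrence

Start with $V_1^\pm=y_1^\pm$, $X_1^\pm=x_1^\pm$, and the constant functions $F_1=X_1^-$ and $G_1=X_1^+$ on $\mathbb R$. For $i=2,\dots,n$ define

$$
\begin{aligned}
f_i(v)&=F_{i-1}(v-z_i^+)+h_iv,
& g_i(v)&=G_{i-1}(v-z_i^-)+h_iv,\\
V_i^+&=\min\{y_i^+,\ V_{i-1}^++z_i^+,\ f_i^{-1}(x_i^+)\},
& V_i^-&=\max\{y_i^-,\ V_{i-1}^-+z_i^-,\ g_i^{-1}(x_i^-)\},\\
X_i^-&=\max\{x_i^-,\ f_i(V_i^-)\},
& X_i^+&=\min\{x_i^+,\ g_i(V_i^+)\},\\
F_i(v)&=\max\{f_i(v),\ X_i^-\},
& G_i(v)&=\min\{g_i(v),\ X_i^+\}.
\end{aligned}\tag{3}
$$

Stop at the first $i$, if any, with $V_i^->V_i^+$.

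By induction, $F_i$ and $G_i$ are continuous and nondecreasing, and $f_i$ and $g_i$ are increasing bijections of $\mathbb R$. So the inverses exist. The last two rows show that

$$
F_i\text{ is constant on }(-\infty,V_i^-],\qquad G_i\text{ is constant on }[V_i^+,\infty).\tag{4}
$$

**Lemma 1.** *For every $i$ reached, the slopes occurring in $P_i$ are exactly the $v$ with $V_i^-\le v\le V_i^+$. For each such $v$,*
$$\{b:(b,v)\in P_i\}=[F_i(v),G_i(v)].$$

*Proof.* This is clear for $i=1$. Let $i\ge2$ and fix $v_i=v$. By induction, the possible previous slopes form the interval
$$J=[V_{i-1}^-,V_{i-1}^+]\cap[v-z_i^+,\ v-z_i^-].$$
It is nonempty exactly when $V_{i-1}^-+z_i^-\le v\le V_{i-1}^++z_i^+$. Suppose this holds.

Since $P_{i-1}$ is convex, the values $b_{i-1}$ that occur with a slope in $J$ form a nonempty interval. By monotonicity and (4), its least and greatest elements are
$$F_{i-1}(\min J)=F_{i-1}(v-z_i^+),\qquad G_{i-1}(\max J)=G_{i-1}(v-z_i^-).$$
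Hence $b_{i-1}+h_iv$ ranges over the nonempty interval $[f_i(v),g_i(v)]$. This interval meets $[x_i^-,x_i^+]$ exactly when $f_i(v)\le x_i^+$ and $g_i(v)\ge x_i^-$.

Together with $y_i^-\le v\le y_i^+$, the conditions found on $v$ say precisely that $V_i^-\le v\le V_i^+$. For such $v$, the possible values $b_i$ form the interval
$$[\max\{f_i(v),x_i^-\},\ \min\{g_i(v),x_i^+\}].$$
It equals $[F_i(v),G_i(v)]$, because $f_i(v)\ge f_i(V_i^-)$ and $g_i(v)\le g_i(V_i^+)$. ∎

Thus (2) is infeasible if and only if the recurrence stops with $V_i^->V_i^+$.

## 4. Evaluating the recurrence in linear time

We describe the left column of (3). The reflection $(b,v)\mapsto(-b,-v)$ exchanges the two columns, so a second copy of the same procedure handles the right column.

We measure values and slopes relative to a sequence whose slope always grows by the maximum allowed. Put $t_1=a_1=A_1=0$ and
$$t_i=t_{i-1}+h_i,\qquad a_i=a_{i-1}+z_i^+,\qquad A_i=A_{i-1}+h_ia_i.$$
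Define lines $\ell_k$ and their upper envelopes $E_i$ by
$$\ell_k(s)=X_k^--A_k-t_ks,\qquad E_i(s)=\max_{k\le i}\ell_k(s).$$
Then

$$
f_i(a_i+s)=A_i+t_is+E_{i-1}(s),\qquad F_i(a_i+s)=A_i+t_is+E_i(s).\tag{5}
$$

Indeed, the second identity holds for $i=1$. The second at $i-1$ gives the first at $i$, since $f_i(a_i+s)=F_{i-1}(a_{i-1}+s)+h_ia_i+h_is$. The first at $i$ gives the second at $i$, since $X_i^-=A_i+t_is+\ell_i(s)$.

**Lemma 2.** *In $O(n)$ time one can either detect infeasibility or compute all $V_i^\pm$ and the envelope $E_n$.*

*Proof.* Store the current envelope as a doubly linked list of its linear pieces, from left to right. Keep a *cursor* at $S_i=V_i^+-a_i$, with a pointer to a piece containing that point. Initially the only piece is $\ell_1$. Step $i$ has two parts.

*(a) Move the cursor left.* By (3) and (5), $S_i$ is the largest $s\le\min\{S_{i-1},\,y_i^+-a_i\}$ with
$$E_{i-1}(s)+t_is\le x_i^+-A_i.$$
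The left side increases with $s$. So we find $S_i$ by walking left from $S_{i-1}$, piece by piece, and solving a linear inequality on the last piece. This gives $V_i^+$. Part (a) of the second copy gives $V_i^-$. If $V_i^->V_i^+$, report infeasibility.

*(b) Insert $\ell_i$.* Scan the list from its left end to $\sigma=V_i^--a_i$, and evaluate $E_{i-1}(\sigma)$. By (5) this gives $f_i(V_i^-)$, hence $X_i^-$ and $\ell_i$.

Since $X_i^-\ge f_i(V_i^-)$, we have $\ell_i(\sigma)\ge E_{i-1}(\sigma)$. The slope of $\ell_i$ is strictly smaller than that of every earlier line. So $\ell_i$ crosses $E_{i-1}$ at a single point $\rho\ge\sigma$, and lies above it exactly to the left of $\rho$. Continue the scan to $\rho$, and replace everything to the left of $\rho$ by one piece of $\ell_i$. If $S_i\le\rho$, point the cursor at this new piece. The list now represents $E_i$.

Each step takes constant time, plus constant time per breakpoint passed. At most $n$ breakpoints are ever created, and they never move. The cursor passes each at most once, because it only moves left. The scans in (b) pass each at most once, because they delete what they pass. The total is $O(n)$. ∎

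## 5. Recovering a solution from the final envelope

Suppose (2) is feasible. We first define a solution and then show how to compute it.

Put $v_n=V_n^+$ and $b_n=F_n(v_n)$. For $i=n-1,\dots,1$ put

$$
\begin{aligned}
b_i&=b_{i+1}-h_{i+1}v_{i+1},\\
m_i&=\min\{V_i^+,\ v_{i+1}-z_{i+1}^-\},\\
v_i&=\max\{v\le m_i: F_i(v)\le b_i\}.
\end{aligned}\tag{6}
$$

**Lemma 3.** *This sequence is well defined and solves (2).*

*Proof.* By Lemma 1, $(b_n,v_n)\in P_n$. Suppose $(b_{i+1},v_{i+1})\in P_{i+1}$. Then some $v$ satisfies $(b_i,v)\in P_i$ and $v_{i+1}-v\in[z_{i+1}^-,z_{i+1}^+]$. By Lemma 1, these requirements are equivalent to the five inequalities
$$v\le m_i,\qquad F_i(v)\le b_i,\qquad v\ge V_i^-,\qquad v\ge v_{i+1}-z_{i+1}^+,\qquad G_i(v)\ge b_i.$$
The first two define a nonempty closed set that is bounded above, so $v_i$ exists and $v_i\ge v$. The last three remain true when $v$ increases. Hence $v_i$ satisfies all five. By induction, every pair $(b_i,v_i)$ lies in $P_i$, and consecutive pairs satisfy the second row of (2). ∎

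Rule (6) seems to need every $F_i$, and the forward pass has overwritten them. The next lemma shows that the last envelope is enough.

**Lemma 4.** *Given $E_n$ and the numbers $V_i^+$, the sequence (6) can be computed in $O(n)$ time.*

*Proof.* Write $c_i=b_i-A_i$ and $s_i=v_i-a_i$. Since the sequence solves (2),
$$s_1\ge s_2\ge\dots\ge s_n,\qquad c_i-c_{i-1}=s_i(t_i-t_{i-1}).$$
So the points $(t_k,c_k)$ form a concave chain, and summing increments gives
$$c_k\le c_i+s_i(t_k-t_i)\qquad\text{for all }i,k.$$
Also $b_k\ge F_k(v_k)\ge X_k^-$. Therefore $\ell_k(s_i)\le c_k-t_ks_i\le c_i-t_is_i$ for every $k$, *including $k>i$*. That is,

$$
E_n(s_i)+t_is_i\le c_i\qquad(1\le i\le n).\tag{7}
$$

For $i<n$ consider the set
$$K_i=\{s\le m_i-a_i:\ E_n(s)+t_is\le c_i\}.$$
It is an interval because $E_n$ is convex. It has two further properties.

- *Its maximum is $s_i$.* By (5) and (6), $s_i$ is the maximum of the set defined in the same way with $E_i$ in place of $E_n$. That set contains $K_i$, since $E_i\le E_n$. By (7), $s_i\in K_i$.
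- *It contains $s_{i+1}$.* We have $s_{i+1}\le s_i\le m_i-a_i$. Inequality (7) at $i+1$ gives $E_n(s_{i+1})+t_is_{i+1}\le c_{i+1}-h_{i+1}s_{i+1}=c_i$.

The forward pass leaves the cursor at $S_n=s_n$, where (5) gives $b_n$. Given $(b_{i+1},v_{i+1})$, compute $c_i$ and $m_i$ in constant time. Walk right along $E_n$ from $s_{i+1}$ for as long as the next breakpoint lies in $K_i$. On the piece reached, $K_i$ is given by two linear inequalities, which yield $s_i$ and hence $v_i$.

The cursor only moves right, and $E_n$ has at most $n$ pieces. So all the walks together take $O(n)$ time. ∎

Lemmas 1–4 prove the theorem for finite bounds.

## 6. Infinite bounds and regression

**Infinite bounds.** Replace $\pm\infty$ in (1) by $\pm M$. The original system is feasible if and only if the new one is feasible for all sufficiently large $M$.

We need not know a suitable $M$ in advance. The algorithm only adds, subtracts and compares quantities that depend on the bounds, and multiplies or divides them by numbers that depend on $\alpha$ alone, such as $h_i$ and $t_i-t_k$. It can therefore run on expressions $p+qM$, deciding each comparison in constant time as for $M\to\infty$.

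Choose $M_0$ larger than the absolute values of all finite bounds, and larger than the root of each of the $O(n)$ nonconstant differences compared. For every $M\ge M_0$, the actual run agrees with the symbolic one. If the symbolic run reports infeasibility, then (1) is infeasible. Otherwise, substituting $M_0$ in its output gives a solution. This completes the proof of the theorem. ∎

**Regression.** Let $(\xi_i,\eta_i)$ be data points with $\xi_1<\dots<\xi_n$ and weights $w_i\ge0$. Put $\delta_i=\xi_i-\xi_{i-1}$. The shape constraints of [1] are bounds on
$$b_i'=\frac{b_i-b_{i-1}}{\delta_i}\qquad\text{and}\qquad b_i''=\frac{b_i'-b_{i-1}'}{\delta_i}.$$
Call $b$ *admissible* if it satisfies them. Its *error* is $\max_iw_i|b_i-\eta_i|$. Let $U=(\max_iw_i)(\max_i\eta_i-\min_i\eta_i)$.

**Corollary (the "Main result" of [1]).** *Suppose constant vectors are admissible, as they are in convex, isotonic, Lipschitz isotonic and convex isotonic regression. For every $\varepsilon>0$, an admissible vector with error within $\varepsilon$ of the optimum can be found in $O(n\log(2+U/\varepsilon))$ time.*

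The additive 2 only covers the trivial range of large $\varepsilon$.

*Proof.* Being admissible with error at most $L$ is an instance of (1). Take $\alpha_i=\delta_i/\delta_{i-1}$, and multiply the bounds on $b_i'$ and $b_i''$ by $\delta_i$ and $\delta_i^2$ respectively. Put $x_i^\pm=\eta_i\pm L/w_i$, or $\pm\infty$ if $w_i=0$.

The constant vector with entries $\min_i\eta_i$ has error at most $U$. Bisect $[0,U]$ using the theorem, keeping the latest admissible vector found. The optimum always lies in the current interval, and the error of the kept vector is at most its right endpoint. After $O(\log(2+U/\varepsilon))$ rounds, the interval has length at most $\varepsilon$. ∎

For arbitrary shape constraints, the same argument works with $U$ replaced by the error of any admissible vector. The theorem finds such a vector whenever one exists.
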